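\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[One-sided gaps and dp-minimality]{One-sided gaps and dp-minimal expansions of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

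\begin{document}

\begin{abstract}
We give a short proof of Alouf's theorem that, up to interdefinability, $(\Z,+,0,1,<)$ is the only dp-minimal expansion of $(\Z,+,0,1)$ with an infinite definable subset of $\N$. The proof applies dp-minimality once and has no division into cases. The same lemma yields Alouf's companion theorem on the elimination of $\exists^{\infty}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, definability allows parameters. A structure \emph{expands} another one on the same universe if it defines every relation that the other defines, and two structures are \emph{interdefinable} if each expands the other. Sets and functions definable in $(\Z,+,0,1,<)$ are called \emph{Presburger}.

The group of integers has many dp-minimal expansions. Besides the usual order, one may add a $p$-adic valuation \cite{AD19}, a more general valuation \cite{Cla20}, or a dense cyclic order \cite{TW17}. Once the usual order is present, however, nothing further can be added.

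\begin{fact}[{\cite[Proposition 6.6]{ADHMS16}}]\label{fact:order}
Every dp-minimal expansion of $(\Z,+,0,1,<)$ is interdefinable with $(\Z,+,0,1,<)$.
\end{fact}

Dolich and Goodrick extended this to strong expansions \cite[Corollary 2.20]{DG17}. The proof of Fact~\ref{fact:order} rests on a classical theorem of Michaux and Villemaire, which makes no reference to dp-minimality. It is stated for $\N$ in \cite{MV96}, and one passes to $\Z$ by splitting $\Z^k$ into orthants.

\begin{fact}[\cite{MV96}]\label{fact:MV}
Let $\cZ$ expand $(\Z,+,0,1,<)$. If every definable subset of $\Z$ is Presburger, then so is every definable subset of $\Z^k$, for all $k$.
\end{fact}

Alouf showed that in Fact~\ref{fact:order} the order need not be given in advance. We reprove his two theorems, of which the first is the main one.

\begin{thm}[{\cite[Theorem 1.3]{Alo20}}]\label{thm:main}
If some infinite set $A\subseteq\N$ is definable in a dp-minimal expansion $\cZ$ of $(\Z,+,0,1)$, then $\cZ$ and $(\Z,+,0,1,<)$ are interdefinable.
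\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Alo20}}]\label{thm:infty}
If a dp-minimal expansion $\cZ$ of $(\Z,+,0,1)$ fails to eliminate $\exists^{\infty}$, then $\cZ$ and $(\Z,+,0,1,<)$ are interdefinable.
\end{thm}

The original proof of Theorem~\ref{thm:main} has four cases and uses sumset estimates and the K\H{o}v\'ari--S\'os--Tur\'an theorem. The shortest earlier proof that we know is also Alouf's, and is contained in \cite[Section 3]{Alo24}. It has three parts. First, an inp-pattern built from an indiscernible sequence shows that an infinite definable set cannot have points with arbitrarily long gaps on \emph{both} sides. Second, a recursive construction \cite[Lemma 4.6 and Proposition 4.7]{Alo20} shows that if $A$ still has arbitrarily long gaps, then the independence property occurs. So $A$ has bounded gaps, and the order is definable. Third, Fact~\ref{fact:order} is applied.

Our observation is that a gap on \emph{one} side is already enough. As in \cite[Lemma 3.1]{Alo20}, \cite[Section 3]{Alo24} and, in the ordered setting, \cite[Section 2]{Wal19}, we test sums $a_i+b_j$ against translates of definable sets. One-sided gaps give only half of the negative conditions of an ict-pattern, but Ramsey's theorem supplies the rest. The first two parts above are thereby replaced by one short computation, Lemma~\ref{lem:gap}. Since that lemma is uniform in definable families, the pigeonhole principle then shows that definable subsets of $\Z$ are eventually periodic. So in the third part we need only Fact~\ref{fact:MV}, and not Fact~\ref{fact:order}.

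The proof of Theorem~\ref{thm:main} consists of Lemmas~\ref{lem:triangle} and~\ref{lem:gap}, Corollary~\ref{cor:order}, and Section~\ref{sec:proof}. The remaining material is supplementary. Proposition~\ref{prop:reduction} deduces Theorem~\ref{thm:infty}, without the Shelah expansion or Conant's theorem \cite{Con18}, both of which are used in \cite{Alo20}. Section~\ref{sec:functions} proves the instance of Fact~\ref{fact:MV} that we need. With it, both theorems follow from the definition of dp-minimality and the finite Ramsey theorem.

\section{Dp-minimality}

We recall the definition and put it in a triangular form. A \emph{definable family} in a structure $\cM$ with universe $M$ is a collection of sets $\{\phi(M;b):b\in M^{|y|}\}$, where $\phi(x;y)$ is a formula and $|x|=1$. The notation $[u,v]$ always refers to an interval of integers.

\begin{defn}\label{def:dp}
An \emph{ict-pattern of depth $2$ and length $r$} for formulas $\phi(x;y)$ and $\psi(x;z)$, where $|x|=1$, consists of tuples $u_i,v_j$ and elements $c_{ij}$, for $i,j\in[1,r]$, such that
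\[
\phi(c_{ij};u_k)\iff k=i\qquad\text{and}\qquad\psi(c_{ij};v_l)\iff l=j
\]
for all $i,j,k,l\in[1,r]$. A structure is \emph{dp-minimal} if no pair of formulas has such patterns of every finite length in it.
\end{defn}

By compactness, this agrees with the usual definition in terms of infinite patterns in elementary extensions. The next lemma is a finite form of the standard link between ict-patterns and mutually indiscernible sequences; see \cite[Proposition 4.22]{Sim15}.

\begin{lem}\label{lem:triangle}
Let $\cX$ and $\cY$ be definable families in a dp-minimal structure. For some $n\ge1$, there are no sets $X_1,\dots,X_n\in\cX$ and $Y_1,\dots,Y_n\in\cY$ and elements $c_{ij}$ such that, for all $i,j\in[1,n]$,
\begin{equation}\label{eq:triangle}
c_{ij}\in X_i\setminus\bigcup_{k>i}X_k\qquad\text{and}\qquad c_{ij}\in Y_j\setminus\bigcup_{l>j}Y_l.
\end{equation}
\end{lem}

\begin{proof}
Suppose that such a configuration exists for every $n$, and let $r\ge1$. Color each quadruple $k<i<l<j$ in $[1,n]$ by the truth values of $c_{ij}\in X_k$ and $c_{ij}\in Y_l$. For large $n$, Ramsey's theorem gives a homogeneous set of size $2r+4$. Restrict $i,k$ to its lower half and $j,l$ to its upper half, and renumber each half as $0,\dots,r+1$.

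Let $i,j\in[1,r]$. By \eqref{eq:triangle} and homogeneity, $\{k:c_{ij}\in X_k\}$ is $\{i\}$ or $[0,i]$. Either way, for $k\in[1,r]$ we have $c_{ij}\in X_k\setminus X_{k+1}$ exactly when $k=i$. Likewise, for $l\in[1,r]$ we have $c_{ij}\in Y_l\setminus Y_{l+1}$ exactly when $l=j$. This is an ict-pattern of length $r$ whose formulas do not depend on $r$, a contradiction.
\end{proof}

\section{The gap lemma and a reduction}

In this section and the next, $\cZ$ is a dp-minimal expansion of $(\Z,+,0,1)$ with the following property:
\begin{itemize}
\item[$(*)$] there is a definable family $\cA$ which, for every $n$, contains a set that is bounded below and has at least $n$ elements.
\end{itemize}
In Theorem~\ref{thm:main} we may take $\cA=\{A\}$. The hypothesis of Theorem~\ref{thm:infty} says that some definable family contains arbitrarily large finite sets, so it also implies $(*)$.

\begin{defn}
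Let $B\subseteq\Z$ and $L\in\N$. A point $b\in B$ is \emph{$L$-initial} in $B$ if $B\cap[b-L,b-1]=\emptyset$.
\end{defn}

The following lemma contains our only application of dp-minimality.

\begin{lem}\label{lem:gap}
For every definable family $\cB$ there are $n,L\in\N$ such that each $B\in\cB$ has fewer than $n$ $L$-initial points.
\end{lem}

\begin{proof}
Let $\cX$ and $\cY$ consist of all translates of members of $\cB$ and of $\cA$, respectively, and take $n$ from Lemma~\ref{lem:triangle}. Choose $A\in\cA$ bounded below and of size at least $n$. Let $a_1<\dots<a_n$ be its first $n$ elements, and put $L=a_n-a_1$.

Suppose that $b_1<\dots<b_n$ are $L$-initial in some $B\in\cB$. Note that any two of them are more than $L$ apart. Put
\[
X_i=B+a_i,\qquad Y_j=A+b_j,\qquad c_{ij}=a_i+b_j,
\]
so that $c_{ij}\in X_i\cap Y_j$. If $k>i$, then $c_{ij}-a_k\in[b_j-L,b_j-1]$, and hence $c_{ij}\notin X_k$. If $l>j$, then $c_{ij}-b_l<a_n-L=\min A$, and hence $c_{ij}\notin Y_l$. Thus \eqref{eq:triangle} holds, contrary to the choice of $n$.
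\end{proof}

\begin{cor}\label{cor:order}
If $\cZ$ defines an infinite set $A\subseteq\N$, then $\cZ$ defines $<$.
\end{cor}

\begin{proof}
For some $L$, only finitely many points of $A$ are $L$-initial. So the definable set $A+[0,L]$ is a cofinite subset of $\N$. Hence $\N$ is definable, and so is the order.
\end{proof}

A reader who grants Fact~\ref{fact:order}, as the earlier proofs do, has now seen a complete proof of Theorem~\ref{thm:main}. The next proposition is needed only for Theorem~\ref{thm:infty}.

\begin{prop}\label{prop:reduction}
If $\cZ$ fails to eliminate $\exists^{\infty}$, then $\cZ$ defines $\N$. Consequently, Theorem~\ref{thm:infty} follows from Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Call the maximal intervals of a finite subset of $\Z$ its \emph{blocks}. Let $\cB$ be a definable family containing arbitrarily large finite sets, and take $n,L$ from Lemma~\ref{lem:gap}. For finite $B\in\cB$, each block of $B+[0,L]$ begins at an $L$-initial point of $B$, so there are fewer than $n$ blocks.

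Hence there is a least $p$ such that some definable family $\cG$ contains arbitrarily large finite sets with at most $p$ blocks. The first blocks of these sets have unbounded size. Indeed, if they all had size at most $C$, then the definable family obtained by deleting at most $C$ points from members of $\cG$ would contradict the minimality of $p$. So for every $\ell\in\N$, some translate $G$ of a member of $\cG$ satisfies $[0,\ell]\subseteq G\subseteq\N$, and then $G\cap(\ell-G)=[0,\ell]$. Thus one definable family $\cS$ contains all the intervals $[0,\ell]$.

Let $U$ be the union of all $S\in\cS$ such that $S\setminus(S+1)\subseteq\{0\}$ and $S-S\ne\Z$. Then $U$ is definable and contains $\N$. If $S\setminus(S+1)\subseteq\{0\}$ and $S$ contains some $t<0$, then $S$ contains $t-1,t-2,\dots$, and so $S-S=\Z$. Therefore $U=\N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

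\subsection{Periodicity}

We apply Lemma~\ref{lem:gap} to the places where a set differs from its translates. The argument is the familiar pigeonhole on repeated words, in the manner of Morse and Hedlund \cite{MH38}. A passage from bounded gaps to periodicity also occurs in \cite{MV96}.

\begin{prop}\label{prop:periodic}
For every definable family $\cX$ there are $m,N\ge1$ such that $|X\sd(X-m)|\le N$ for all $X\in\cX$.
\end{prop}

\begin{proof}
The sets $X\sd(X-d)$, for $X\in\cX$ and $d\in\Z$, form a definable family. Take $n,L$ for it from Lemma~\ref{lem:gap}, and put $K=2^L$ and $m=K!$. Fix $X\in\cX$ and write $D_d=X\sd(X-d)$. Let $E$ be the set of points that are $L$-initial in at least one of $D_1,\dots,D_K$, so $|E|\le nK$. We show that every point of $D_m$ is within distance $m$ of $E$. Then $N=nK(2m+1)$ is as required.

Suppose that $E\cap[t-m,t+m]=\emptyset$. There are at most $K$ possibilities for the set $(X-s)\cap[-L,-1]$, so it is the same for two points $s<s+d$ of $[t-K,t]$. Then $1\le d\le K$ and $D_d\cap[s-L,s-1]=\emptyset$. It follows that $D_d$ also misses $[s,t+m]$, since its least point there would belong to $E$. As $d$ divides $m$, moving from $t$ to $t+m$ in steps of $d$ gives $t\in X\iff t+m\in X$. That is, $t\notin D_m$.
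\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:order}, $\cZ$ expands $(\Z,+,0,1,<)$. Let $X\subseteq\Z$ be definable. By Proposition~\ref{prop:periodic}, $X\sd(X-m)$ is finite for some $m\ge1$. So $X$ is a finite union of points and sets of the form $a+m\N$ or $a-m\N$, and is Presburger. By Fact~\ref{fact:MV}, every definable set is Presburger.
\end{proof}

\section{Doing without Fact \ref{fact:MV}}\label{sec:functions}

The uniformity in Proposition~\ref{prop:periodic} allows a direct proof of the last step. Applied to characteristic functions, the proposition below replaces Fact~\ref{fact:MV} above. Its statement is a special case of that fact and of \cite[Theorem 5]{Clu03}. The induction on the number of variables follows Cluckers \cite{Clu03}. Where he quotes the piecewise linearity theorem of Point and Wagner \cite{PW00}, we use a counting argument.

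\begin{prop}\label{prop:functions}
Let $\cZ$ be an expansion of $(\Z,+,0,1,<)$ satisfying the conclusion of Proposition~\ref{prop:periodic}. Then every definable function $\Z^k\to\Z$ is Presburger.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $f:\Z^k\times\Z\to\Z$ be definable, and write $f_y(t)=f(y,t)$. All bounds below are independent of $y$.

\emph{Step 1: bounded increments.} Take $m,N$ as in Proposition~\ref{prop:periodic} for the family of all sets $f_y^{-1}([u,v])$. Put
\[
\delta_y(t)=f_y(t+m)-f_y(t),\qquad E_{y,h}=\{t:|\delta_y(t)|>h\},
\]
and take $m',N'$ for the family of all sets $f_y(E_{y,h})$, where both $y$ and $h$ vary. Now fix $h=Nm'$, and write $E=E_{y,h}$ and $V=f_y(E)$. We claim that $|E|\le NN'$.

If $t\in E$ and $f_y(t)\in[u,u+h]$, then $f_y(t+m)\notin[u,u+h]$. So $f_y$ maps at most $N$ points of $E$ into any interval $[u,u+h]$. In particular, for $u\in V$ the $N+1$ points $u,u+m',\dots,u+Nm'$ do not all lie in $V$. Hence $u\in[w-h,w]$ for some $w\in V\setminus(V-m')$. There are at most $N'$ such $w$, and each accounts for at most $N$ points of $E$. This proves the claim.

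\emph{Step 2: piecewise linearity.} Take a period $m''$ as in Proposition~\ref{prop:periodic} for the family of all level sets $\delta_y^{-1}(q)$. Outside $E$, the function $\delta_y$ takes at most $2h+1$ values. So $\delta_y(t+m'')=\delta_y(t)$ for all but boundedly many $t$. Put $M=mm''$ and
\[
\Delta_y(t)=f_y(t+M)-f_y(t)=\sum_{i=0}^{m''-1}\delta_y(t+im).
\]
For all but boundedly many $t$, we then have $|\Delta_y(t)|\le hm''$ and $\Delta_y(t+M)=\Delta_y(t)$. Therefore, for each $\rho\in[0,M-1]$, we can split $\Z$ into boundedly many intervals, possibly singletons or unbounded, on each of which
\[
f_y(\rho+Ms)=qs+e
\]
for some integers $q,e$ with $|q|\le hm''$.

\emph{Step 3: the parameters.} These intervals and coefficients can be listed in a tuple $z\in\Z^p$, with $p$ independent of $y$. Since only finitely many slopes $q$ occur, there is a Presburger function $P:\Z^p\times\Z\to\Z$ such that each $f_y$ equals $P(z,\cdot)$ for some $z$. Well-order $\Z^p$ by the maximum norm, breaking ties lexicographically, and let $g(y)$ be the least such $z$. The coordinates of $g$ are definable functions $\Z^k\to\Z$, so they are Presburger by induction. Hence $f(y,t)=P(g(y),t)$ is Presburger.
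\end{proof}

\end{document}
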